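\documentclass[12pt]{article}
\title{Connected topological fields of finite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
  For every $n \ge 1$ and in every characteristic, we construct a
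  connected, locally connected, separable metrizable topological field
  of dimension $n$.  So finite dimension does not force a connected
  field to embed in $\Cc$.  More generally, every discrete field, and
  every field with a non-archimedean absolute value, is a closed
  subfield of a connected, locally connected metrizable field of
  dimension $n$.

  The main step is a formula.  Given such a field $k$ and a non-empty
  separable metrizable space $X$, we put a metrizable field topology
  on the rational function field $k(X)$ for which $\dim k(X) = \sup_m
  \dim X^m$.
\end{abstract}

\section{Introduction}

By a theorem of Pontryagin \cite{Pon}, the only connected locally
compact fields are $\Rr$ and $\Cc$.  Without local compactness, there
are two classical kinds of further examples.
\begin{itemize}
\item Dieudonn\'e \cite{Die} found connected, locally connected proper
  dense subfields of $\Cc$.  These have finite dimension.
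\item Waterman and Bergman \cite{WB} embedded every discrete field in
  a path-connected field.  In positive characteristic, such a field
  contains compact sets of arbitrarily large dimension; see
  Proposition~\ref{cont:prop}.
\end{itemize}
This leaves room for a weak form of Pontryagin's theorem, with finite
dimension in place of local compactness.
\begin{question}\label{q1}
  Let $K$ be a connected metrizable topological field of finite
  dimension.  Is there a continuous embedding $K \to \Cc$?  Must $K$
  at least have characteristic 0?  What if $K$ is also locally
  connected?
\end{question}
A related problem, which goes back to \cite{WB}, is the following.
\begin{question}\label{q2}
  Is every topological field a subfield of a connected topological
  field?
\end{question}
We answer all parts of Question~\ref{q1} negatively, by proving a
finite-dimensional embedding theorem for valued fields.
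\begin{theorem}\label{thm1}
  Let $k$ be a field with a non-archimedean absolute value, possibly
  trivial, and let $n \ge 1$.  Then $k$ is a closed topological
  subfield of a metrizable topological field $K$ such that
  \begin{enumerate}
  \item $K$ is connected and locally connected.
  \item $\dim K = n$.
  \item If $k$ is separable as a topological space, then so is $K$.
  \end{enumerate}
\end{theorem}
For $k = \Ff_p$, this gives one-dimensional connected fields of
characteristic $p$.  For $k = \Qq_p$, it gives examples of
characteristic 0 with no continuous embedding in $\Cc$, because $p^j
\to 0$.  For trivial absolute values, it shows that every discrete
field embeds in a connected field of the least possible dimension.

Theorem~\ref{thm1} comes from the following computation.  We write
$k(X)$ for the field of rational functions with one variable for each
point of $X$.
\begin{theorem}\label{thm2}
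  Let $k$ be as in Theorem~\ref{thm1}, and let $X$ be a non-empty
  separable metrizable space.  There is a metrizable field topology on
  $k(X)$ with the following properties:
  \begin{enumerate}
  \item \label{t21} Both $k$ and $X$ are closed subspaces.  If $k$ is
    separable, then so is $k(X)$.
  \item \label{t22} If $X$ has a connected subset with more than one
    point, then $k(X)$ is connected and locally connected.
  \item \label{t23} $\dim k(X) = \sup_{m \ge 1} \dim X^m$.
  \end{enumerate}
\end{theorem}
We realize the points of $X$ as random elements of a complete valued
field, and use convergence in probability.  The size of a rational
function of these elements is comparable to its Gauss norm, with high
probability (\S\ref{sec:random}).  Using this, we cover $k(X)$ by
countably many closed sets, each of which embeds in the product of an
ultrametric space and a power of $X$ (\S\ref{sec:dim}).  Finally, we
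take $X$ to be a connected space all of whose powers have dimension
$n$ (\S\ref{sec:AK}).

Several ingredients have precedents.  Ursul constructed topological
fields of every finite dimension; see the survey \cite{Sh99} for the
dimension theory of fields.  The finite-dimensional connected examples
known to us all have characteristic 0.  Shakhmatov \cite{Sh83}
embedded arbitrary Tychonoff spaces as closed subspaces of topological
fields.  Convergence in measure was used by Williamson \cite{Wil} to
topologize $\Cc(t)$, and by Hartman and Mycielski \cite{HM} to embed
groups in connected groups.  Spaces whose powers all have the same
dimension $n$ are due to Anderson and Keisler \cite{AK}.

Two limitations should be stated.  We do not settle
Question~\ref{q2} in general.  Beyond Theorem~\ref{thm1}, we only
treat complete metrizable fields (Proposition~\ref{complete:prop}).
Also, we know of no printed statement of Question~\ref{q1} in this
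exact form, and we leave it open for completely metrizable $K$
(Question~\ref{polish}).

\subsection{Review of dimension theory}
Topological fields and division rings are Hausdorff, with continuous
inversion.  A \emph{continuum} is a compact connected Hausdorff space;
it is \emph{non-degenerate} if it has more than one point.  We write
$\dim$ for covering dimension.  The following facts can be found in
\cite{Eng}, Chapters 1 and 4.
\begin{fact}\label{dim:fact}
  Let $Y$ and $Z$ be non-empty metrizable spaces.
  \begin{enumerate}
  \item If $Y$ embeds in $Z$, then $\dim Y \le \dim Z$.
  \item $\dim (Y \times Z) \le \dim Y + \dim Z$.
  \item If $Y$ is a countable union of closed sets of dimension at
    most $n$, then $\dim Y \le n$.
  \item If $Y$ is an ultrametric space, then $\dim Y = 0$.
  \item If $Y$ is $\sigma$-compact and $\dim Y > 0$, then $Y$ contains
    a non-degenerate continuum.
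  \end{enumerate}
\end{fact}
\begin{fact}\label{euc:fact}
  ~
  \begin{enumerate}
  \item \label{nob} The set of points of $\Rr^N$ with at most $n$
    rational coordinates has dimension at most $n$.
  \item \label{maz} (Mazurkiewicz) If $M \subseteq \Rr^{n+1}$ and
    $\dim M < n$, then any two points outside $M$ lie in a continuum
    disjoint from $M$.
  \end{enumerate}
\end{fact}

\section{A field of random variables}\label{sec:random}
Fix $k$ as in Theorem~\ref{thm1}.  Let $F$ be a complete,
non-trivially valued extension of $k$.  We can take the completion of
$k$, or $k((t))$ if the absolute value on $k$ is trivial.  Fix $\pi
\in F$ with $0 < |\pi| < 1$, and let
\[ T = \Big\{ \sum_{j \ge 1} b_j \pi^j : b_j \in \{0,1\} \Big\}. \]
This is a compact subset of the unit ball of $F$.  We call the $b_j$
\emph{digits}.  If two digit sequences first differ at index $j$, then
their sums are at distance $|\pi|^j$.

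\subsection{Gauss norms}
For $P \in F[Y_1,\ldots,Y_m]$, let $\|P\|$ be the largest absolute
value of a coefficient.  By Gauss's lemma, this extends to a
non-archimedean absolute value on $F(Y_1,\ldots,Y_m)$.  A rational
function has \emph{degree at most $d$} if it is a quotient of two
polynomials of total degree at most $d$.

\begin{definition}
  Let $J \ge 1$.  A tuple $z = (z_1,\ldots,z_m)$ of $T$-valued random
  variables is \emph{$J$-free} if the digits of $z_1,\ldots,z_m$ of
  index $\ge J$ are independent fair bits, and are jointly independent
  of the digits of index $< J$.
\end{definition}

\begin{lemma}\label{gauss:lem}
  Given $m, d, J \ge 1$ and $\epsilon > 0$, there is $C \ge 1$ with
  the following property.  If $z$ is a $J$-free $m$-tuple and $f \in
  F(Y_1,\ldots,Y_m)$ has degree at most $d$, then with probability at
  least $1 - \epsilon$, the value $f(z)$ is defined and
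  \[ C^{-1} \|f\| \le |f(z)| \le C \|f\|. \]
\end{lemma}
\begin{proof}
  Condition on the digits of index $< J$.  Then the $z_i$ are
  independent.  Fix $N \ge 1$ and let $r = |\pi|^{J+N}$.  Two elements
  of $T$ at distance at most $r$ have the same digits of index $<
  J+N$.  So $z_i$ lies in any given closed ball of radius $r$ with
  probability at most $2^{-N}$.
  \begin{claim}
    If $P$ is a non-zero polynomial of degree at most $d$, then
    outside an event of probability at most $md2^{-N}$,
    \[ r^{md} \|P\| \le |P(z)| \le \|P\|. \]
  \end{claim}
  \begin{proof}
    The upper bound always holds.  For the lower bound, first suppose
    $m = 1$.  Extend the absolute value to a splitting field of $P$,
    and consider a linear factor $Y - a$.  If $|a| > 1$, then $|z - a|
    = \|Y - a\|$.  If $|a| \le 1$, then $\|Y - a\| = 1$, and $\{y \in
    F : |y - a| \le r\}$ is empty or a closed ball of radius $r$.  In
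    both cases $|z - a| \ge r\|Y - a\|$ outside an event of
    probability at most $2^{-N}$.  Now multiply over the factors.

    For $m > 1$, write $P = \sum_a P_a(Y_1,\ldots,Y_{m-1}) Y_m^a$, and
    choose $a$ with $\|P_a\| = \|P\|$.  By induction applied to $P_a$,
    the one-variable polynomial $P(z_1,\ldots,z_{m-1},Y_m)$ has norm
    at least $r^{(m-1)d}\|P\|$, outside an event of probability at
    most $(m-1)d2^{-N}$.  As $z_m$ is independent of the other $z_i$,
    the case $m = 1$ finishes the proof.
  \end{proof}
  Choose $N$ with $2md2^{-N} \le \epsilon$.  For $f \ne 0$, apply the
  claim to the numerator and denominator, and take $C = r^{-md}$.
\end{proof}
Letting $\epsilon \to 0$, we obtain
\begin{corollary}\label{nonzero:cor}
  If $z$ is $J$-free and $P$ is a non-zero polynomial over $F$, then
  $P(z) \ne 0$ almost surely.
\end{corollary}

\subsection{An algebraically independent Hilbert cube}
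Let $I = \prod_{l \ge 1} [0,1]$ be the Hilbert cube, with the metric
\[ \dist(s,u) = \sup_{l \ge 1} \min(|s(l) - u(l)|, 2^{-l}). \]
Fix a probability space carrying the following independent random
variables:
\begin{itemize}
\item A real number $\theta$, uniformly distributed in $[0,1)$.
\item Fair bits $\beta(j,c)$, for $j \ge 1$ and $c \in \Zz^j$.
\item Fair bits $\gamma(j)$, for $j \ge 1$.  These are not used until
  Lemma~\ref{resample:lem}.
\end{itemize}
Let $L$ be the ring of $F$-valued random variables with separable
range, modulo almost sure equality.  Give $L$ the topology of
convergence in probability, which is induced by the metric
\[ \rho(x,y) = \mathbb{E} \min(1,|x-y|). \]
Every convergent sequence in $L$ has an almost surely convergent
subsequence.  It follows that the ring operations are continuous, and
that inversion is continuous on the units of $L$.  The units are the
random variables that are almost surely non-zero.  So every subfield
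of $L$ is a metrizable topological field.  The constants form a closed
copy of $F$.

For $s \in I$, define
\begin{align*}
  c_j(s) &= (\lfloor 2^j s(1) + \theta \rfloor, \ldots, \lfloor 2^j
  s(j) + \theta \rfloor) \in \Zz^j \\
  x_s &= \sum_{j \ge 1} \beta(j,c_j(s)) \, \pi^j \in L.
\end{align*}
For a tuple $\bar{s} = (s_1,\ldots,s_m)$, write $x_{\bar{s}} =
(x_{s_1},\ldots,x_{s_m})$.

\begin{remark}\label{sep:rem}
  Call two points $s, u \in I$ \emph{$J$-separated} if $\dist(s,u) \ge
  2^{-J}$.  This means that $|s(l) - u(l)| \ge 2^{-J}$ for some $l \le
  J$.  Then $c_j(s) \ne c_j(u)$ for all $j \ge J$, whatever the value
  of $\theta$.  Consequently, if $s_1,\ldots,s_m$ are pairwise
  $J$-separated, then $x_{\bar{s}}$ is $J$-free.  To see this,
  condition on $\theta$ and on the bits $\beta(j,c)$ with $j < J$.
\end{remark}

\begin{proposition}\label{cube:prop}
  The elements $x_s$ are algebraically independent over $F$, and
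  generate a subfield $F(x_s : s \in I)$ of $L$.  The map $s \mapsto
  x_s$ is a topological embedding.
\end{proposition}
\begin{proof}
  Finitely many distinct points of $I$ are pairwise $J$-separated for
  some $J$.  By Corollary~\ref{nonzero:cor}, a non-zero polynomial in
  the $x_s$ is therefore a unit of $L$.  This proves the first
  statement.

  Fix $s \in I$.  Almost surely, none of the countably many numbers
  $2^j s(l) + \theta$ is an integer.  On this event, each $c_j$ is
  constant near $s$.  So $s_\nu \to s$ implies $x_{s_\nu} \to x_s$
  almost surely.  Thus $s \mapsto x_s$ is a continuous injection of a
  compact space.
\end{proof}

\subsection{The topology on $k(X)$}
Let $X$ be a non-empty separable metrizable space.  Embed $X$ in $I$,
and let
\[ K = k(x_s : s \in X) \subseteq L. \]
By Proposition~\ref{cube:prop}, we can identify $K$ with $k(X)$.

\begin{proof}[Proof of Theorem~\ref{thm2}(\ref{t21}--\ref{t22})]
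  By algebraic independence over $F$, we have $K \cap F = k$, and $x_s
  \in K$ only when $s \in X$.  Both $F$ and $\{x_s : s \in I\}$ are
  closed in $L$, so $k$ and $X$ are closed in $K$.  If $k$ is
  separable, then countable dense subsets of $k$ and $X$ generate a
  countable dense subfield of $K$.

  Suppose that $a \ne b$ lie in a connected set $X_0 \subseteq X$.
  Let
  \[ D = \left\{ \frac{x_s - x_a}{x_b - x_a} : s \in X_0 \right\}
  \subseteq K. \]
  Then $D$ is connected and contains 0 and 1.  For $y \in K$, the
  connected set $Dy$ contains 0 and $y$, so $K$ is connected.
  Moreover, $D$ lies in a compact subset of $L$, since $I$ is compact.
  So for any neighborhood $V$ of 0 in $L$, there is a neighborhood $W$
  of 0 with $D \cdot W \subseteq V$.  The set $D \cdot (W \cap K)$ is
  a union of connected sets through 0, and it lies between $W \cap K$
  and $V \cap K$.  Thus every point of $K$ has arbitrarily small
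  connected neighborhoods, and $K$ is locally connected.
\end{proof}

If we give up control of the dimension, the absolute value is not
needed.
\begin{proposition}\label{complete:prop}
  Every complete metrizable topological field $E$ is a subfield of a
  path-connected metrizable topological field.
\end{proposition}
\begin{proof}
  Replacing a discrete $E$ with $E((t))$, we may assume that $E$ is
  non-discrete.  Fix a complete translation-invariant metric.  Choose
  non-zero $\pi_j \in E$ whose distances from 0 decrease by a factor
  of at least 3 at each step.  The sums $\sum_j b_j \pi_j$ with $b_j
  \in \{0,1\}$ converge and are pairwise distinct.  Define $L$ and
  $x_s$ using $E$ and $\pi_j$ in place of $F$ and $\pi^j$.
  Conditionally on the digits of index $< J$, the entries of a
  $J$-free tuple are independent and have no atoms.  So
  Corollary~\ref{nonzero:cor} holds by Fubini's theorem, and
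  Proposition~\ref{cube:prop} follows as before.  The field $E(x_s : s
  \in I)$ contains an arc.  Affine images of this arc join any two
  points.
\end{proof}

\section{The dimension of $k(X)$}\label{sec:dim}
We keep the notation of \S\ref{sec:random}.  For $f \in
k(Y_1,\ldots,Y_m)$ and $1 \le i \le m$, let
\[ \Delta_i f = f(Y_1,\ldots,Y_m) -
f(Y_1,\ldots,Y_{i-1},Y_0,Y_{i+1},\ldots,Y_m) \in k(Y_0,\ldots,Y_m). \]
This is non-zero exactly when $f$ depends on $Y_i$.
\begin{definition}
  For $m, d \ge 1$, let $R_{m,d}$ be the set of $f \in
  k(Y_1,\ldots,Y_m)$ of degree at most $d$ such that
  \[ \|f\| \le d \quad \text{and} \quad \|\Delta_i f\| \ge 1/d
  \text{ for all } 1 \le i \le m. \]
  We give $R_{m,d}$ the ultrametric $\|f - g\|$.
\end{definition}

\subsection{Recovering the variables}
The next lemma says that $f(x_{\bar{s}})$ cannot be approximated
without using a point close to $s_i$.  There is no bound on the
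complexity of the approximation.
\begin{lemma}\label{resample:lem}
  Given $m, d, J$, there is $\epsilon > 0$ with the following
  property.  Let $f \in R_{m,d}$, let $s_1,\ldots,s_m \in I$ be
  pairwise $J$-separated, and let $1 \le i \le m$.  Let $U \subseteq
  I$ be a set of points that are $J$-separated from $s_i$.  Then
  \[ \rho(f(x_{\bar{s}}), h) \ge \epsilon \quad \text{for all } h \in
  k(x_u : u \in U). \]
\end{lemma}
\begin{proof}
  Fix $h$; we may assume that $U$ is finite.  Let $x'$ be obtained
  from $x_{s_i}$ by replacing the $j$th digit with $\gamma(j)$ for all
  $j \ge J$.  Let $z$ be the tuple $x_{\bar{s}}$ with $x'$ in place of
  $x_{s_i}$.

  Condition on $\theta$.  By Remark~\ref{sep:rem}, the bits
  $\beta(j,c_j(s_i))$ with $j \ge J$ do not occur in $x_u$ for $u \in
  U$, or in $x_{s_l}$ for $l \ne i$.  So replacing them with the
  $\gamma(j)$ does not change the joint distribution.  That is, the
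  pairs $(f(z),h)$ and $(f(x_{\bar{s}}),h)$ have the same
  distribution.  By the triangle inequality,
  \[ \rho(f(x_{\bar{s}}),f(z)) \le 2 \rho(f(x_{\bar{s}}),h). \]
  On the other hand, $f(x_{\bar{s}}) - f(z)$ is the value of $\Delta_i
  f$ at the $J$-free tuple $(x',x_{s_1},\ldots,x_{s_m})$.  Let $C$ be
  the constant from Lemma~\ref{gauss:lem} for $m+1$, $2d$, $J$, and
  $1/2$.  With probability at least $1/2$, we have $|f(x_{\bar{s}}) -
  f(z)| \ge 1/(Cd)$.  So we can take $\epsilon = 1/(4Cd)$.
\end{proof}

A \emph{box} is a set $B = B_1 \times \cdots \times B_m$, where the
$B_i$ are pairwise disjoint compact subsets of $I$.
\begin{lemma}\label{chart:lem}
  Let $B \subseteq I^m$ be a box, and let $d \ge 1$.  The map
  \[ \Phi : R_{m,d} \times B \to L, \qquad \Phi(f,\bar{s}) =
  f(x_{\bar{s}}) \]
  is injective, and both $\Phi$ and $\Phi^{-1}$ are uniformly
  continuous.
\end{lemma}
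\begin{proof}
  Choose $J$ such that points from different $B_i$ are $J$-separated.
  Then $x_{\bar{s}}$ is $J$-free for all $\bar{s} \in B$.

  We first show that $\Phi$ is uniformly continuous.  If $f, g \in
  R_{m,d}$, then $f - g$ has degree at most $2d$.  By
  Lemma~\ref{gauss:lem}, for any sequences $f_\nu, g_\nu \in R_{m,d}$
  and $\bar{s}_\nu \in B$,
  \begin{equation}
    \|f_\nu - g_\nu\| \to 0 \iff
    \rho(\Phi(f_\nu,\bar{s}_\nu),\Phi(g_\nu,\bar{s}_\nu)) \to
    0. \label{eq:f}
  \end{equation}
  Next, write $f \in R_{m,d}$ as $P/Q$, where $P$ and $Q$ have degree
  at most $d$ and $\|Q\| = 1$.  Then $\|P\| \le d$.  For $z, z'$ in
  the unit polydisc, away from the zeros of $Q$, the ultrametric
  inequality gives
  \[ |f(z) - f(z')| \le \frac{d \cdot \max_i |z_i - z'_i|}{|Q(z)|
    \cdot |Q(z')|}. \]
  Take $z = x_{\bar{s}}$ and $z' = x_{\bar{u}}$.
  Lemma~\ref{gauss:lem} bounds the denominator from below with
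  probability as close to 1 as we like, uniformly in $f$, $\bar{s}$,
  and $\bar{u}$.  Also, $s \mapsto x_s$ is uniformly continuous on the
  compact space $I$.  Therefore
  \begin{equation}
    \dist(\bar{s}_\nu,\bar{u}_\nu) \to 0 \implies
    \rho(\Phi(f_\nu,\bar{s}_\nu),\Phi(f_\nu,\bar{u}_\nu)) \to
    0. \label{eq:s}
  \end{equation}
  By (\ref{eq:f}) and (\ref{eq:s}), $\Phi$ is uniformly continuous.

  Conversely, suppose that
  $\rho(\Phi(f_\nu,\bar{s}_\nu),\Phi(g_\nu,\bar{u}_\nu)) \to 0$.  If
  $\dist(\bar{s}_\nu,\bar{u}_\nu)$ does not tend to 0, we can pass to
  a subsequence and increase $J$ so that, for some fixed $i$, the
  $i$th entries of $\bar{s}_\nu$ and $\bar{u}_\nu$ are always
  $J$-separated.  Then the $i$th entry of $\bar{s}_\nu$ is
  $J$-separated from \emph{every} entry of $\bar{u}_\nu$.  This
  contradicts Lemma~\ref{resample:lem}, with $h =
  g_\nu(x_{\bar{u}_\nu})$.  So $\dist(\bar{s}_\nu,\bar{u}_\nu) \to 0$.
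  Now (\ref{eq:s}) and (\ref{eq:f}) give $\|f_\nu - g_\nu\| \to 0$.
  This proves injectivity (take constant sequences) and uniform
  continuity of the inverse.
\end{proof}

\subsection{A countable closed cover}
Let $Z_{m,d,B}$ be the intersection of $K$ with the closure in $L$ of
$\Phi(R_{m,d} \times B)$.
\begin{lemma}\label{piece:lem}
  $\dim Z_{m,d,B} \le \dim X^m$.
\end{lemma}
\begin{proof}
  Let $\widehat{R}$ be the metric completion of $R_{m,d}$; it is again
  ultrametric.  By Lemma~\ref{chart:lem}, $\Phi^{-1}$ extends to a
  homeomorphism between the completion of $\Phi(R_{m,d} \times B)$ and
  $\widehat{R} \times B$.  This gives a topological embedding
  \[ \Psi : Z_{m,d,B} \to \widehat{R} \times B. \]
  \begin{claim}
    The image of $\Psi$ lies in $\widehat{R} \times X^m$.
  \end{claim}
  \begin{proof}
    Let $h \in Z_{m,d,B}$, and let $\bar{s}$ be the second coordinate
    of $\Psi(h)$.  Then $h$ is a limit of elements
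    $\Phi(f_\nu,\bar{s}_\nu)$ with $\bar{s}_\nu \to \bar{s}$.  By
    (\ref{eq:s}), $f_\nu(x_{\bar{s}}) \to h$.  As $h \in K$, there is
    a finite set $U \subseteq X$ with $h \in k(x_u : u \in U)$.  If
    some $s_i$ were not in $U$, it would be $J$-separated from all of
    $U$ for large $J$, contradicting Lemma~\ref{resample:lem}.  So
    every $s_i$ is in $U \subseteq X$.
  \end{proof}
  Now apply parts (1), (2), and (4) of Fact~\ref{dim:fact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(\ref{t23})]
  Fix a countable basis for $I$.  Call a box \emph{basic} if its sides
  are closures of basic open sets.  There are countably many basic
  boxes, and every tuple of distinct points lies in one.

  Any $h \in K \setminus k$ can be written as $f(x_{\bar{s}})$, where
  $s_1,\ldots,s_m \in X$ are distinct and $f$ depends on all $m$
  variables.  Then $f \in R_{m,d}$ for large $d$.  So $K$ is covered
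  by the closed set $k$, which has dimension 0, and the countably many
  closed sets $Z_{m,d,B}$ with $B$ basic.  By Lemma~\ref{piece:lem}
  and Fact~\ref{dim:fact}(3),
  \[ \dim K \le \sup_m \dim X^m. \]

  For the reverse inequality, note that $Y_1 + \cdots + Y_l \in
  R_{l,1}$.  By Lemma~\ref{chart:lem}, $B \cap X^l$ embeds in $K$ for
  every box $B \subseteq I^l$.  Sorting $m$-tuples according to which
  entries are equal, we can write $X^m$ as a countable union of closed
  sets, each homeomorphic to some $B \cap X^l$ with $l \le m$.  So
  $\dim X^m \le \dim K$.
\end{proof}

\section{Connected spaces with small powers}\label{sec:AK}
The next proposition is essentially the theorem of Anderson and
Keisler \cite{AK}.  We include their argument, because we also need
connectedness.
\begin{proposition}\label{AK:prop}
  For every $n \ge 1$, there is a connected set $X \subseteq
  \Rr^{n+1}$ such that $\dim X^m = n$ for all $m \ge 1$.
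\end{proposition}
\begin{proof}[Proof (cf. \cite{AK})]
  Let $r = n+1$.  For non-empty $S \subseteq \{1,\ldots,m\}$, let $D_S
  \subseteq (\Rr^r)^m$ be the space of tuples whose entries are equal
  on $S$ and zero off $S$.  It has dimension $r$.  For each $m$,
  choose linear coordinates on $(\Rr^r)^m$ such that any $r$ of them
  restrict to a coordinate system on each $D_S$.  A generic choice
  works.  Call an $m$-tuple \emph{bad} if at least $r$ of these
  coordinates are rational.

  List the non-degenerate continua in $\Rr^r$ as $(C_\alpha : \alpha <
  2^{\aleph_0})$.  Recursively choose distinct points $p_\alpha \in
  C_\alpha$ so that no tuple from $\{p_\beta : \beta \le \alpha\}$ is
  bad.  To see that this is possible, consider a bad tuple involving a
  candidate $p$ for $p_\alpha$.  Then $p$ is determined by the
  following data:
  \begin{itemize}
  \item The length $m$, and the set $S$ of positions occupied by $p$.
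  \item The earlier points occupying the other positions.
  \item A choice of $r$ coordinates, and their rational values.
  \end{itemize}
  So at most $|\alpha| + \aleph_0$ candidates are excluded, while
  $|C_\alpha| = 2^{\aleph_0}$.

  Let $X = \{p_\alpha : \alpha < 2^{\aleph_0}\}$.  Then $\dim X^m \le
  n$ for all $m$, by Fact~\ref{euc:fact}(\ref{nob}).  The complement
  of $X$ is infinite, since it contains the bad 1-tuples, and it
  contains no non-degenerate continuum.  So $\dim X \ge n$ by
  Fact~\ref{euc:fact}(\ref{maz}).

  Finally, suppose that $X$ is the disjoint union of non-empty
  relatively closed sets $A$ and $A'$.  Let $M$ be the set of points
  of $\Rr^r$ equidistant from $A$ and $A'$.  Then $M$ is closed and
  disjoint from $X$, and it meets every continuum joining $A$ to $A'$.
  So $\dim M \ge n \ge 1$ by Fact~\ref{euc:fact}(\ref{maz}).  By
  Fact~\ref{dim:fact}(5), $M$ contains some $C_\alpha$, and hence
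  meets $X$.  This is a contradiction.
\end{proof}
Theorem~\ref{thm1} follows by applying Theorem~\ref{thm2} to this
space $X$.

\section{Fields containing a continuum}
Lastly, we check that ``connected'' cannot be strengthened to
``path-connected'' in Theorem~\ref{thm1}.  The next lemma is not new
in substance.  Results of this kind were proved by Gleason and Palais
\cite{GP} for arcs, and by Banakh and Zdomskyy \cite{BZ} for continua.
\begin{lemma}\label{trap:lem}
  Let $(G,+)$ be a Hausdorff abelian topological group whose compact
  subsets have bounded dimension.  There is a neighborhood $V$ of 0
  and a compact set containing every continuum $C$ with $0 \in C
  \subseteq V$.
\end{lemma}
\begin{proof}
  We use \v{C}ech cohomology with integer coefficients, so that
  $H^q(Y,A) = H^q_c(Y \setminus A)$ for a compact pair $(Y,A)$.  Let
  $q$ be maximal such that $H^q(Y,A) \ne 0$ for some compact pair in
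  $G$, and fix such a pair.  Then $H^{q+1}_c$ vanishes on all locally
  closed subsets of compact subsets of $G$.  By Mayer--Vietoris, for
  any open cover of $Y \setminus A$, the group $H^q_c(Y \setminus A)$
  is generated by classes coming from members of the cover.  So there
  is $y \in Y \setminus A$ such that
  \[ H^q_c(U \cap Y) \to H^q_c(Y \setminus A) \]
  is non-zero for every open $U \ni y$ disjoint from $A$.  Choose an
  open neighborhood $V$ of 0 with $(y + V) \cap (A + V) = \emptyset$.

  Let $C$ be a continuum with $0 \in C \subseteq V$.  We claim that $C
  \subseteq y - Y$.  Otherwise, there is $c \in C$ and an open set $U$
  with $y \in U \subseteq y + V$ and $U \cap (Y + c) = \emptyset$.
  Take $\alpha \in H^q_c(U \cap Y)$ with non-zero image in $H^q(Y,A)$.
  Let $Y' = Y + C$.  Since $H^{q+1}_c((U \cap Y') \setminus Y) = 0$,
  the class $\alpha$ extends to a class
  \[ \alpha' \in H^q_c(U \cap Y') = H^q(Y', Y' \setminus U). \]
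  For $e \in C$, translation by $e$ is a map of pairs $h_e : (Y,A) \to
  (Y', Y' \setminus U)$.  By continuity of \v{C}ech cohomology, $e
  \mapsto h_e^* \alpha'$ is locally constant, and hence constant.  But
  $h_0^* \alpha' \ne 0$, while $h_c^* \alpha' = 0$ because $Y + c$
  misses $U$.
\end{proof}

\begin{proposition}\label{cont:prop}
  Let $K$ be a topological division ring whose compact subsets have
  bounded dimension.  If $K$ contains a non-degenerate continuum, then
  $K$ is topologically isomorphic to $\Rr$, $\Cc$, or $\Hh$.
\end{proposition}
\begin{proof}
  After an affine transformation, we have a continuum $C$ containing 0
  and 1.  The continua $Cw$ for $w \in K$ show that $K$ is connected.
  Let $V$ be as in Lemma~\ref{trap:lem}.  By compactness of $C$, there
  is a neighborhood $W$ of 0 with $C \cdot W \subseteq V$.  Each $w
  \in W$ lies in the continuum $Cw \subseteq V$, so $W$ is relatively
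  compact.  Now apply Pontryagin's theorem \cite{Pon}, which says that
  a connected locally compact division ring is $\Rr$, $\Cc$, or $\Hh$.
\end{proof}

So the fields in Theorem~\ref{thm1} contain no non-degenerate
continua.  They cannot be $\sigma$-compact, by
Fact~\ref{dim:fact}(5).  Nor can they be completely metrizable, since
a connected, locally connected, completely metrizable space is
path-connected.  This last argument needs local connectedness, and we
do not know the answer to the following.
\begin{question}\label{polish}
  Is every connected, completely metrizable topological field of
  finite dimension isomorphic to $\Rr$ or $\Cc$?
\end{question}

\end{document}
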